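\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem{problem}{Problem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\kb}{\overline{\kappa}}

\begin{document}

\title[Schinzel's conjecture in several variables]{Lacunary values of polynomial maps and Schinzel's conjecture in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the polynomials $F(x,y)$ for which a bound on the number of terms of $F(f(t),g(t))$ forces a bound on the number of terms of $f$ and $g$: they are those with no polynomial curve in any fibre. We also extend the fewnomial theorem of Fuchs, Mantova and Zannier from finite morphisms to all morphisms of affine varieties with no Laurent polynomial curve in any fibre, and we prove a lacunary form of Mordell's conjecture. The proofs combine a splitting theorem for affine varieties with the geometric Lang--Vojta theorem recently announced by OpenAI.
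\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns polynomial solutions of equations whose coefficients have few terms but arbitrary degree. Erd\H{o}s and R\'enyi conjectured that the number of terms of $f\in\C[t]$ is bounded by a function of the number of terms of $f^2$; see \cite{Erd}. Schinzel proved this in \cite{Sch}, and conjectured the same for $F(f)$, where $F$ is any fixed non-constant polynomial in one variable. We study what happens when there are more unknowns.

\begin{problem}\label{pb}
For which polynomial maps $F$ does a bound on the number of terms of $F(f_1(t),\dots,f_n(t))$ imply a bound on the number of terms of $f_1,\dots,f_n$?
\end{problem}

Schinzel's conjecture, the case $n=1$, was proved by Zannier \cite{Zan}; explicit bounds are given in \cite{Kar}. The most general result we know of is due to Fuchs, Mantova and Zannier. They bound the number of terms of a root of a monic equation with lacunary coefficients \cite[Thm.~1.1]{FMZ}, which settles Problem~\ref{pb} for finite maps. They also show that a rational root of a non-monic equation is a quotient of lacunary polynomials \cite[Thm.~2.2]{FMZ}.

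In all of these results the unknown is an algebraic function of the data, and the proofs expand it in a series. No such expansion exists for an equation like
\[
f^3+g^3+f=h,
\]
and, as far as we know, no bound was available for it.

The answer depends on the curves contained in the fibres of $F$. A \emph{polynomial curve} in a variety $X$ is a non-constant morphism $\A^1\to X$, and a \emph{Laurent curve} is a non-constant morphism $\Gm\to X$. The next statement collects our results; the more precise versions are Proposition~\ref{obstr} and Theorems~\ref{main}, \ref{two} and \ref{mordell}.

\begin{thm*}\leavevmode
\begin{enumerate}[(a)]
\item Let $F\in\C[x,y]$ be non-constant. The number of terms of $f,g\in\C[t]$ is bounded by a function of the number $\ell$ of terms of $F(f,g)$ if and only if no fibre of $F$ contains a polynomial curve. In that case the bound depends only on $\deg F$ and $\ell$.
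\item Let $X\subset\A^n$ be closed and let $\pi:X\to\A^m$ be a morphism. No fibre of $\pi$ contains a Laurent curve if and only if for every $\ell$ there is a finite set $\Lambda\subset\Q^\ell$ with the following property. If $f\in X(\C[t^{\pm1}])$ and
\[
\pi\circ f=c_1t^{e_1}+\dots+c_\ell t^{e_\ell},\qquad c_i\in\C^m,\quad e=(e_1,\dots,e_\ell)\in\Z^\ell,
\]
then every exponent of $f$ equals $\lambda\cdot e$ for some $\lambda\in\Lambda$. In particular $f$ has at most $|\Lambda|$ terms.
\item Let $P=\sum_{i=1}^\ell t^{e_i}P_i(x,y)$ have degree $d$ in $x,y$, and suppose that $P=0$ is a geometrically integral curve of geometric genus at least $2$ over $\C(t)$. If $f,g\in\C(t)$ and $P(t,f,g)=0$, then $f$ and $g$ are quotients of polynomials with at most $B(d,\ell)$ terms.
\end{enumerate}
\end{thm*}

The condition in (a) holds for a general polynomial of any degree at least $3$. When it fails, the conclusion fails even if $F(f,g)$ is required to be non-constant.

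Our main tool is Theorem~\ref{split}. Roughly, it says that an affine variety without polynomial curves, mapping to a torus with fibres of log general type, has an \'etale cover which is the product of a torus and a variety of log general type. For finite maps this is a theorem of Kawamata \cite{Kaw}. The point is that the splitting is biregular. A birational splitting only produces quotients of lacunary polynomials, such as $(t^e-1)/(t-1)$.

Following \cite{Zan,FMZ}, we view a lacunary polynomial as the restriction of a fixed function on a torus to a one-parameter subgroup. In \cite[\S 1.2]{FMZ} the fewnomial theorem is used to obtain cases of Vojta's conjecture over function fields. We argue in the opposite direction, in the spirit of the uniformity results of \cite{CHM}.

Two of our inputs are recent preprints. The first is the geometric Lang--Vojta theorem announced in \cite{OAI}, of which we need only the case of Laurent curves (Theorem~\ref{LV}). We use it as a black box. All the upper bounds in the Theorem depend on it, and a reader who prefers to wait for its verification should read them as consequences of Theorem~\ref{LV}. The second is Xu's theorem on singular Fano varieties (Theorem~\ref{xu}), which is needed only for fibres of dimension at least $2$. Theorem~\ref{split} uses neither.

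Unlike those of \cite{FMZ}, our bounds are not effective. For three or more unknowns, we do not decide whether the absence of polynomial curves alone bounds the number of terms.

\subsection*{Outline of the paper}
Section~\ref{sec-tori} contains the geometry and ends with Theorem~\ref{split}. In Section~\ref{sec-lac} we apply it to lacunary polynomials and prove the Theorem above. Section~\ref{sec-ex} illustrates the hypotheses with examples.

\subsection*{Notation and terminology}
The ground field is $\C$. A \emph{variety} is irreducible and quasi-projective, while closed subsets and fibres may be reducible. We write $\cO(X)$ for the ring of regular functions on $X$ and $\C(X)$ for its function field.

A morphism $f:\Gm\to\A^n$ is a finite sum $\sum a_et^e$ with $a_e\in\C^n$. Its \emph{exponents} are the integers $e$ with $a_e\neq0$, and their number is the \emph{number of terms} of $f$.

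We denote by $\kb(X)$ the logarithmic Kodaira dimension of a resolution of $X$. We say that $X$ is of \emph{log general type} if $\kb(X)=\dim X$; this includes points.

A morphism of varieties has \emph{fibres of general type} if the irreducible components of its geometric generic fibre, taken over the closure of its image, are of log general type. It is equivalent to ask this of the fibre over a very general point of the image.

\section{Morphisms to tori}\label{sec-tori}

\subsection{Preliminaries on the logarithmic Kodaira dimension}
The following facts hold over any algebraically closed field of characteristic zero. For the first three see \cite[Ch.~11]{Iit}.

\begin{enumerate}
\item[(K1)] If $V'\to V$ is dominant and generically finite, then $\kb(V')\geq\kb(V)$. Equality holds if it is proper birational or finite \'etale. Subvarieties of tori have $\kb\geq0$.
\item[(K2)] Every morphism from a variety of log general type has fibres of general type (easy addition).
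\item[(K3)] Let $V\to S$ be a morphism, and suppose that the components of its geometric generic fibre have $\kb\geq0$ and are not of log general type. Then there are a resolution $\widetilde V\to V$ and a factorization $\widetilde V\to W\to S$ such that $\widetilde V\to W$ is dominant, with irreducible geometric generic fibre of positive dimension and $\kb=0$. This is the relative Iitaka fibration.
\item[(K4)] If $V\to W$ is dominant with fibres of general type, then
\[
\kb(V)\geq\kb(W)+\dim V-\dim W.
\]
This is due to Kov\'acs and Patakfalvi \cite[\S 9]{KP}. One reduces to connected fibres by normalizing $W$ in $\C(V)$ and using (K1).
\item[(K5)] If $V$ is normal, $\kb(V)=0$, and $V\to\Gm^r$ is finite, then $V$ is a torus and the map is an isogeny onto a subtorus followed by a translation \cite[Thm.~27]{Kaw}.
\end{enumerate}

Here are the two recent results mentioned in the introduction.

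\begin{thm}[{\cite[Thm.~14.1]{OAI}}]\label{LV}
The Laurent curves in a variety of log general type are contained in a proper closed subset.
\end{thm}

We quote the theorem of \cite{OAI} on pairs $(X,D)$ through \cite[Thm.~3.4]{CFT} and \cite[\S 1]{GHX}, which spell out the case $D=\emptyset$ and the case of surfaces respectively.

\begin{thm}[{\cite[Thm.~1.1]{Xu}}]\label{xu}
The smooth locus of a klt Fano variety of positive dimension contains a free rational curve.
\end{thm}

The proof of Theorem~\ref{xu} uses the logarithmic bend-and-break conjectured in \cite{KM}; see \cite{CT}. We use Theorem~\ref{LV} only through its relative form.

\begin{lemma}\label{relLV}
Let $s:X\to S$ have fibres of general type. Then the Laurent curves lying in fibres of $s$ are contained in a proper closed subset of $X$.
\end{lemma}

\begin{proof}
We may assume that $s$ is dominant. Some dense open set $S^\circ\subset S$ has a dominant morphism to $(\PP^1\setminus\{0,1,\infty\})^{\dim S}$, hence is of log general type. By (K4) so is $s^{-1}(S^\circ)$, and Theorem~\ref{LV} applies to it. A curve in a fibre of $s$ lies either in $s^{-1}(S^\circ)$ or in its complement.
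\end{proof}

\subsection{Affine varieties without Laurent curves}
We now relate our elementary hypothesis to the Kodaira dimension. The argument is a version of Mori's bend-and-break. It uses a rescaling similar to Brody's, and to the one behind Jelonek's theorem on non-proper polynomial maps \cite{Jel}.

Let $\Omega\supset\C$ be an algebraically closed field with a valuation $v$, trivial on $\C$, with value group $\Q$ and residue field $\C$. The valuation of a vector is the least valuation of its entries.

\begin{lemma}\label{rescale}
Let $Y\subset\A^\nu$ be closed, and let $\sum a_i\tau^i$ be a point of $Y$ over $\Omega(\!(\tau)\!)$ with $v(a_i)$ bounded below. For $\rho>0$ set
\[
N(\rho)=\min_i\,\bigl(v(a_i)+i\rho\bigr).
\]
If $N$ takes both a negative and a non-negative value, then $Y$ contains a Laurent curve.
\end{lemma}

\begin{proof}
The function $N$ is concave, and locally it is the minimum of finitely many affine functions. The interval $\{N\geq0\}$ has an endpoint $\rho\in(0,\infty)$. There $N(\rho)=0$, and the minimum is attained at some $i\neq0$, since otherwise $N$ would vanish near $\rho$. In particular $\rho\in\Q$.

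Choose $\beta\in\Omega$ with $v(\beta)=\rho$. The series $\sum a_i\beta^i\tau^i$ has integral coefficients. Its reduction is a non-constant Laurent polynomial satisfying the equations of $Y$.
\end{proof}

Recall that the Gauss valuation on $\Omega(\tau)$ assigns to a polynomial the least valuation of its coefficients. It is invariant under translations $\tau\mapsto\tau+\gamma$ with $v(\gamma)\geq0$. We will also use the following remark.

\begin{enumerate}
\item[$(*)$] If $R\in\Omega(\tau)$ has no pole $\alpha\neq0$ with $v(\alpha)>0$, then its Gauss valuation is the least valuation of its Laurent coefficients at $0$.
\end{enumerate}

Indeed, up to a scalar and a power of $\tau$, the denominator of $R$ has integral coefficients and constant term $1$.

\begin{prop}\label{noLaurent}
An affine variety containing no Laurent curve is of log general type.
\end{prop}

\begin{proof}
Let $Y\subset\A^\nu$ be a closed subvariety of dimension $n$, not of log general type. We construct a Laurent curve in $Y$. If $n=1$ the normalization of $Y$ is $\A^1$ or $\Gm$, so assume $n\geq2$.

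Let $\overline Y\subset\PP^\nu$ be the closure of $Y$ and let $H$ be the hyperplane at infinity. Take a projective resolution $\mu:V\to\overline Y$ such that the support $D$ of $\mu^*H$ has simple normal crossings. Then $K_V+D$ is not big.

\smallskip
\emph{Step 1: a rational curve of non-positive logarithmic degree.}
For small rational $\epsilon>0$ the pair $(V,D-\epsilon\mu^*H)$ is klt. As $\mu^*H$ is nef and big, we can write $D\sim_\Q\Delta+A$ with $(V,\Delta)$ klt and $A$ ample. The divisor $K_V+\Delta$ is not pseudoeffective.

By \cite[Cor.~1.3.3 and its proof]{BCHM}, the $(K_V+\Delta)$-minimal model program with scaling of $A$ gives a birational contraction $V\dashrightarrow V'$ and a Mori fibre space $V'\to Z$. Let $\theta$ be the last scaling number. The transform of $K_V+\Delta+\theta A$ is nef, and it is trivial on the fibres of $V'\to Z$. All the steps are non-positive for this divisor, so it is pseudoeffective on $V$. Since $K_V+D$ is not big, we get $\theta\geq1$. Hence the transform of $K_V+D$ has non-positive degree on the curves in the fibres.

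A general fibre is a klt Fano variety. By Theorem~\ref{xu} its smooth locus contains a free rational curve, which is then free in the smooth locus of $V'$. The deformations of this curve dominate $V'$, and a general one avoids any given closed subset of codimension $2$ \cite[II.3.7]{Kol}. Outside such a subset, $V'\dashrightarrow V$ is an open immersion. We obtain a non-constant $g:\PP^1\to V$, meeting the open set $U\subset V\setminus D$ on which $\mu$ is an isomorphism, with
\[
\deg g^*(K_V+D)\leq0.
\]
Set $P=g^{-1}(D)$ and $C=\PP^1\setminus P$. As $Y$ is affine, $P$ is not empty.

\smallskip
\emph{Step 2: a family of maps through one point.}
The scheme $\operatorname{Hom}(\PP^1,V)$ has dimension at least $n-\deg g^*K_V$ at $g$. Requiring a map $g'$ to send the finite scheme $g^*D$ into $D$ imposes at most $\deg g^*D$ equations. Hence $g$ lies in an irreducible family of dimension at least $n$ of maps $g'$ which meet $U$ and satisfy $g'^*D=g^*D$.

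The maps $\mu\circ g':C\to Y$ are pairwise distinct and have poles of bounded order, so they lie in a finite-dimensional subspace of $\cO(C)^\nu$. Let $M$ be the closure of their set in this subspace. Then $M\times C$ is an affine variety of dimension greater than $n$. Therefore the evaluation $M\times C\to Y$ contracts some closed irreducible curve $\Gamma$, meeting $\{\mu\circ g\}\times C$, to a point $y\in Y$.

The generic point of $\Gamma$ is a pair $(f,c)$ with $f(c)=y$. The map $f$ has a pole at every point of $P$, because $\mu\circ g$ does. Take a place at infinity of $\Gamma$, and extend it to a valuation $v$ of the algebraic closure $\Omega$ of $\C(\Gamma)$. Choose the coordinate $\tau$ on $\PP^1$ so that $c$ specializes to $0$, that is, $v(c)>0$.

\smallskip
\emph{Step 3: rescaling.}
Suppose $0\notin P$. Since $v$ has no centre on $\Gamma$, the Gauss valuation of $f$ is negative. By $(*)$, the power series $f(c+\tau)$ has coefficients of valuation bounded below, not all integral. Its constant term is $y$. Thus its function $N$ is negative for small $\rho$ and non-negative for large $\rho$, and Lemma~\ref{rescale} applies.

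Suppose $0\in P$, so that $c\neq0$, and consider the Laurent expansion of $f$ at $0$. It has a pole, so $N(\rho)<0$ for large $\rho$. If $N(v(c))\geq0$, Lemma~\ref{rescale} applies. Otherwise $f(c\tau)$ has negative Gauss valuation by $(*)$, and so does $f(c+c\tau)$. The latter has value $y$ at $\tau=0$ and no pole of positive valuation, so we conclude as in the previous case.
\end{proof}

\subsection{Splitting off a torus}
In this subsection $X$ is a normal variety with two morphisms
\[
s:X\to\A^q,\qquad u=(u_1,\dots,u_r):X\to\Gm^r.
\]
In the applications, $s$ records the coefficients of a lacunary polynomial and $u$ records its monomials. We first split off a torus birationally.

\begin{lemma}\label{birsplit}
Suppose that $(s,u)$ has fibres of general type and that $s$ does not. After a monomial change of coordinates on $\Gm^r$, there are integers $k,N\geq1$, a connected component $X'$ of the \'etale cover of $X$ defined by
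\[
z_i^N=u_i\qquad(1\leq i\leq k),
\]
and a field $L$ with $\C(s,u_{k+1},\dots,u_r)\subset L\subset\C(X')$, such that $z_1,\dots,z_k$ are algebraically independent over $L$ and
\[
\C(X')=L(z_1,\dots,z_k),\qquad \cO(X)\subset L[z_1^{\pm1},\dots,z_k^{\pm1}].
\]
\end{lemma}

\begin{proof}
The components of the geometric generic fibre of $s$ map to a torus with fibres of general type, so they have $\kb\geq0$ by (K1) and (K4). Let $\iota:\widetilde X\to W$ be given by (K3). Set $E=\C(W)$, and let $G$ be the generic fibre of $\iota$ over the algebraic closure $\overline E$. Thus $\kb(G)=0$ and $k:=\dim G\geq1$.

As $(s,u)$ factors through $(\iota,u)$, the latter has fibres of general type by (K2). Hence so does $u|_G$, and (K4) shows that $u|_G$ is generically finite onto its image.

Let $T$ be the normalization of the closure of $u(G)$ in the function field of $G$. The morphism $G\to T$ is birational, so $\kb(T)=0$ by (K1). By (K5), $T$ is a torus, isogenous to a translate of a subtorus. After a monomial change of coordinates, $u_{k+1},\dots,u_r$ are constant on $T$, and $(u_1,\dots,u_k):T\to\Gm^k$ is an isogeny for a suitable choice of origin. If $N$ is its degree, then
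\[
\cO(T)\subset\overline E[z_1^{\pm1},\dots,z_k^{\pm1}],\qquad z_i^N=u_i.
\]

\begin{claim}
$\cO(G)=\cO(T)$.
\end{claim}

This refinement of Kawamata's theorem is known (see \cite{MPT}); we include the proof. Suppose that a regular function on $G$ has a pole along a prime divisor $\Theta\subset T$. Refining the normal fan of the Newton polytope of $\Theta$, we find a smooth projective toric compactification $\overline T$ in which the closure $\overline\Theta$ contains no orbit. Let $(\overline G,D)$ be a simple normal crossing compactification of $G$ mapping to $\overline T$, and let $\omega$ be the invariant volume form of $T$.

The divisor $\operatorname{div}(\omega)+D\sim K_{\overline G}+D$ is effective. We check that it contains every component $R$ of the pull-back of $\overline\Theta$.
\begin{itemize}
\item If $R$ is the strict transform of $\Theta$, then $R\subset D$ and $\omega$ has order zero along $R$.
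\item If $R$ is exceptional and its image meets $T$, then $\omega$ vanishes along $R$.
\item If $R$ maps into the toric boundary, then $R\subset D$. Moreover $\omega$ has no pole along $R$, because the image of $R$ is not an orbit closure.
\end{itemize}
The translates of $\overline\Theta$ are linearly equivalent to it and are not all equal. Hence $\kb(G)\geq1$, a contradiction. The claim is proved.

\smallskip
We now have $\cO(X)\subset\overline E[z^{\pm1}]$ and $\C(X)\subset\overline E(z)$. The field $\C(X)(z)$ is a finite extension of $E(z)$ inside $\overline E(z)$. By Galois theory it equals $L(z)$ for a finite extension $L$ of $E$. It is the function field of a component $X'$ of the cover in the statement. We conclude since $\overline E\cap L(z)=L$ and $\overline E[z^{\pm1}]\cap L(z)=L[z^{\pm1}]$.
\end{proof}

Polynomial curves are the only obstruction to making this splitting biregular.

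\begin{lemma}\label{graded}
Let $X$ be a normal affine variety and let $z$ be a unit on $X$. Suppose that $\C(X)=K(z)$, where $K\supset\C$ is a field over which $z$ is transcendental, and that $\cO(X)\subset K[z^{\pm1}]$. Then at least one of the following holds.
\begin{enumerate}[(a)]
\item Whenever $\sum a_iz^i\in\cO(X)$ with $a_i\in K$, every $a_i$ lies in $\cO(X)$.
\item $X$ contains a polynomial curve on which all functions in $\cO(X)\cap K$ are constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (a) fails for $a=\sum a_iz^i$. As $X$ is normal, some $a_i$ has a pole along a prime divisor $R\subset X$. Let $v$ be the valuation of $R$; it is non-trivial on $K$. Extend $v$ to $\overline K(z)$, and let $\kappa$ be the residue field of $\overline K$. Both $\overline K$ and $\overline K(z)$ have value group $\Q$.

Let $n=\dim X$. Then $\kappa$ has transcendence degree at most $n-2$ over $\C$, whereas $\C(R)$ has transcendence degree $n-1$. So some element of $\overline K(z)$ has residue transcendental over $\kappa$. Write it as a constant times a quotient of products of linear polynomials, each scaled to have valuation zero. One of these polynomials,
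\[
w=(z-\alpha)/\beta,\qquad\alpha,\beta\in\overline K,
\]
must have residue $\overline w$ transcendental over $\kappa$. Thus $v$ is the Gauss valuation in $w$. In particular $0=v(z)=\min\{v(\alpha),v(\beta)\}$.

If $v(\beta)=0$, the residue of $z$ is transcendental over $\kappa$. Then $v(a)=\min v(a_i)<0$, which is impossible. Therefore $v(\beta)>0$, and the residue of $z$ is the non-zero constant $\overline\alpha\in\kappa$.

Every element of $\cO(X)$ has the form $z^{-j}Q(w)$ with $Q\in\overline K[w]$, and $Q$ must have integral coefficients. Taking residues, we get a homomorphism
\[
\cO(X)\longrightarrow\kappa[\overline w]
\]
which sends $\cO(X)\cap K$ into $\kappa$. Its image is $\cO(R)$, so it is not contained in $\kappa$.

The image lies in $A[\overline w]$ for a finitely generated $\C$-algebra $A\subset\kappa$. Choose a $\C$-algebra homomorphism $A\to\C$ which does not kill the leading coefficient of one non-constant element of the image. The resulting map $\cO(X)\to\C[\overline w]$ is a curve as in (b).
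\end{proof}

\begin{thm}\label{split}
Let $X$ be a normal affine variety. Suppose that $(s,u)$ has fibres of general type, and that none of its fibres contains a polynomial curve. Then there is a finite \'etale cover
\[
X_0\times\Gm^k\longrightarrow X,
\]
with $X_0$ an affine variety and $k\geq0$, such that
\begin{enumerate}[(a)]
\item $s$ factors through a morphism $X_0\to\A^q$ with fibres of general type;
\item a positive power of each coordinate of $\Gm^k$ is a Laurent monomial in $u_1,\dots,u_r$.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $r$. If $s$ has fibres of general type, as happens when $r=0$, take $X_0=X$.

Otherwise let $X'$, $L$ and $z_1,\dots,z_k$ be as in Lemma~\ref{birsplit}. The ring $\cO(X')$ is integral over $\cO(X)$, so it is contained in $L[z^{\pm1}]$. Apply Lemma~\ref{graded} to $X'$ and $z_i$, with $K=L(z_j:j\neq i)$. A curve as in part (b) of that lemma would lie in a fibre of $s$. It would also lie in a fibre of $u$, as $\A^1$ has only constant units. Its image in $X$ would then contradict the hypothesis.

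So part (a) of the lemma holds for every $i$, and therefore
\[
\cO(X')=(\cO(X')\cap L)[z_1^{\pm1},\dots,z_k^{\pm1}].
\]
In other words $X'=X_1\times\Gm^k$, where $X_1$ is a normal affine variety on which $s$ and $u_{k+1},\dots,u_r$ are defined.

The fibres of $(s,u)$ on $X'$ are finite \'etale over those on $X$. They are also disjoint unions of copies of the fibres of $(s,u_{k+1},\dots,u_r)$ on $X_1$. Hence $X_1$ satisfies the hypotheses with $r-k$ units, and we conclude by induction.
\end{proof}

\section{Lacunary values of polynomial maps}\label{sec-lac}

\subsection{The obstruction}
A polynomial curve in a fibre of $F$ can be composed with any polynomial, so it clearly prevents a bound. The obstruction persists if constant values of $F$ are excluded.

\begin{prop}\label{obstr}
Let $F\in\C[x_1,\dots,x_n]$ be non-constant, and suppose that a fibre of $F$ contains a polynomial curve. Then there are an integer $\ell$ and maps $f\in\C[t]^n$ with arbitrarily many terms such that $F\circ f$ is non-constant and has $\ell$ terms.
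\end{prop}

\begin{proof}
Let $\alpha$ be a polynomial curve with $F\circ\alpha=c$. Choose $w\in\C^n$ so that $F$ is not constant on the line $\alpha(0)+\C w$. Then
\[
F(\alpha(a)+bw)=c+bR(a,b),\qquad 0\neq R\in\C[a,b].
\]
Fix $k>\deg_aR$, and substitute
\[
a=\frac{u-1}{t-1},\qquad b=(t-1)^k.
\]
The right-hand side becomes a polynomial $H(t,u)$, which is non-constant since $a$ and $b$ remain algebraically independent.

Now put $u=t^e$ with $e$ large. Then $f=\alpha(a)+bw$ is a polynomial map, and $F\circ f=H(t,t^e)$ is non-constant with as many terms as $H$. For $k<j<e$, the coefficient of $t^j$ in $f$ equals that in $\alpha(1/(1-t))$. This coefficient is a non-zero polynomial in $j$ of degree $\deg\alpha-1$. Hence $f$ has at least $e-k-\deg\alpha$ terms.
\end{proof}

\subsection{Any number of unknowns}
Call a sequence of morphisms $f_j:\Gm\to Z$ to a variety \emph{generic} if every proper closed subset of $Z$ contains the image of only finitely many of them. Constant maps are allowed.

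Every sequence of morphisms to a quasi-projective set has a subsequence which is generic in some closed subvariety: take a minimal closed subset containing infinitely many of the images. After discarding finitely many terms, a generic sequence lifts to the normalization and can be composed with any given dominant rational map. These operations preserve genericity, and so does lifting along a finite surjective morphism of varieties.

Finally, if $Z'\to Z$ is a finite \'etale cover of degree $\delta$ and $N=\delta!$, then $f(t^N)$ lifts to $Z'$ for every $f:\Gm\to Z$.

\begin{thm}\label{main}
Let $X\subset\A^n$ be closed, and let $\pi:X\to\A^m$ be a morphism whose fibres contain no polynomial curve. Let $\Sigma\subset\A^m$ be a constructible set over which the fibres contain no Laurent curve. For every $\ell$ there is a finite set $\Lambda\subset\Q^\ell$ with the following property.

Let $f:\Gm\to X$ satisfy $\pi\circ f=\sum_{i=1}^\ell c_it^{e_i}$, and suppose that $\pi(f(t))\in\Sigma$ for infinitely many $t$. Then every exponent of $f$ equals $\lambda\cdot e$ for some $\lambda\in\Lambda$.
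\end{thm}

\begin{proof}
Write $\Q^\ell$ as an increasing union of finite sets $\Lambda_j$. By contradiction, suppose that the conclusion for $\Lambda_j$ fails for a map $f_j$, with data $c_{ij}$ and $e_j=(e_{1j},\dots,e_{\ell j})$. Consider
\begin{align*}
g_j:\Gm&\longrightarrow X\times(\A^m)^\ell\times\Gm^\ell,\\
t&\longmapsto\bigl(f_j(t);\ c_{1j},\dots,c_{\ell j};\ t^{e_{1j}},\dots,t^{e_{\ell j}}\bigr).
\end{align*}
Passing to a subsequence, we may assume that the $g_j$ lift to a generic sequence in the normalization $Z$ of a closed subvariety. Let $x$, $s$ and $u$ be the three projections from $Z$. By genericity,
\[
\pi\circ x=s_1u_1+\dots+s_\ell u_\ell\qquad\text{on }Z.
\]

Thus every fibre of $(s,u)$ is finite over a closed subset of a fibre of $\pi$, and contains no polynomial curve. The preimage of $\Sigma$ in $Z$ is constructible and dense. Hence a general fibre of $(s,u)$ contains no Laurent curve, and $(s,u)$ has fibres of general type by Proposition~\ref{noLaurent}.

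Let $Z_0\times\Gm^k\to Z$ be the cover given by Theorem~\ref{split}. For a fixed $N$, the maps $g_j(t^N)$ lift to it. The first components of the lifts form a generic sequence in $Z_0$ and lie in fibres of $s$. By Lemma~\ref{relLV} they are constant for large $j$.

By Theorem~\ref{split}(b) there are $\lambda_1,\dots,\lambda_k\in\Q^\ell$, independent of $j$, such that the coordinate $z_i$ of the $j$-th lift is a constant times $t^{N\lambda_i\cdot e_j}$. Write
\[
x=\sum_{p\in I}a_pz^p,\qquad a_p\in\cO(Z_0)^n,
\]
with $I\subset\Z^k$ finite. For large $j$, every exponent of $f_j$ is then $\lambda\cdot e_j$ with $\lambda$ in the finite set $\{\sum p_i\lambda_i:p\in I\}$. This set is eventually contained in $\Lambda_j$, a contradiction.
\end{proof}

Taking $\Sigma=\A^m$ gives one direction of part (b) of the Theorem in the introduction. For the converse take $\ell=1$ and $e_1=0$: the property then says that every morphism from $\Gm$ to a fibre is constant.

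As in \cite{Zan} and \cite[Thm.~1.3]{FMZ}, a bound on the number of terms leads to finitely many families containing all the solutions.

\begin{cor}\label{param}
Suppose that no fibre of $\pi$ contains a Laurent curve. For every $\ell$ there are finitely many morphisms $\psi:V\times T\to X$, with $V$ affine and $T$ a torus, with the following property. If $\pi\circ f$ has at most $\ell$ terms, then $f(t)=\psi(a,\gamma(t))$ for one of the $\psi$, some $a\in V$ and some homomorphism $\gamma:\Gm\to T$.
\end{cor}

\begin{proof}
By Theorem~\ref{main} we can write $f=\sum_{i=1}^Ba_it^{p_i}$ with $B$ fixed. Let $X$ be defined by equations of degree at most $\delta$. Consider the vectors of $\Z^B$ orthogonal to $p$ whose entries have absolute value at most $\delta$. Let $T\subset\Gm^B$ be the identity component of the common kernel of the corresponding characters. There are finitely many possibilities for $T$, and $\gamma(t)=(t^{p_1},\dots,t^{p_B})$ takes values in $T$.

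Two monomials of degree at most $\delta$ agree on $T$ if and only if they agree on $\gamma$. Hence $w\mapsto\sum a_iw_i$ maps $T$ into $X$. Let $V$ be the closed set of all $(a_1,\dots,a_B)$ with this property, and set $\psi(a,w)=\sum a_iw_i$.
\end{proof}

\subsection{Two unknowns}
On the affine plane, excluding polynomial curves from all fibres excludes Laurent curves from most of them.

\begin{lemma}\label{euler}
Let $F\in\C[x,y]$. If no fibre of $F$ contains a polynomial curve, then only finitely many fibres contain a Laurent curve.
\end{lemma}

\begin{proof}
Write $F=Q\circ F_0$, where $Q$ is a polynomial in one variable and $F_0$ has irreducible general fibre. It suffices to treat $F_0$. If infinitely many of its fibres contain a Laurent curve, then its general fibre is isomorphic to $\Gm$, and has Euler characteristic $0$.

Since $\chi(\A^2)=1$, some fibre has positive Euler characteristic. Normalizing a curve does not decrease $\chi$, so some component of the normalization of this fibre has $\chi>0$. That component is $\A^1$, a contradiction.
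\end{proof}

The next theorem and Proposition~\ref{obstr} give part (a) of the Theorem in the introduction.

\begin{thm}\label{two}
For all $d$ and $\ell$ there is a number $B(d,\ell)$ with the following property. Let $F\in\C[x,y]$ have degree at most $d$ and no polynomial curve in any fibre. If $f,g\in\C[t^{\pm1}]$ and $F(f,g)$ has at most $\ell$ terms, then $f$ and $g$ have at most $B(d,\ell)$ terms.
\end{thm}

\begin{proof}
A plane curve of degree at most $d$ with normalization $\A^1$ is parametrized by polynomials of degree at most $d$. If its normalization is $\Gm$, it is parametrized by Laurent polynomials with exponents in $[-d,d]$. So containing a polynomial curve, or a Laurent curve, is a constructible condition on plane curves of degree at most $d$.

In particular, the polynomials $F$ in the statement form a finite union of affine varieties. Let $S$ be one of them, embedded as a closed subset of an affine space. Consider
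\[
\pi:S\times\A^2\longrightarrow S\times\A^1,\qquad(F,x,y)\longmapsto(F,F(x,y)).
\]
Let $\Sigma\subset S\times\A^1$ be the constructible set over which the fibres contain no Laurent curve.

Suppose that $h=F(f,g)$ is not constant. By Lemma~\ref{euler} we have $(F,h(t))\in\Sigma$ for all but finitely many $t$. The map $t\mapsto(F,h(t))$ has at most $\ell+1$ terms, so Theorem~\ref{main} gives the bound.

Suppose that $h$ is constant and $(f,g)$ is not. Then $(f,g)$ factors through the normalization of a component of a fibre, which must be $\Gm$. Every morphism $\Gm\to\Gm$ is a monomial, so $f$ and $g$ have at most $2d+1$ terms.
\end{proof}

\subsection{Rational solutions}
For rational points the birational splitting is enough, and nothing is required of the special fibres.

\begin{thm}\label{mordell}
Let $Y\subset\A^m\times\PP^n$ be closed. Let $\Sigma\subset\A^m$ be a constructible set such that all closed subvarieties of the fibres of $Y$ over $\Sigma$ are of general type. For every $\ell$ there is a number $B$ with the following property.

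Let $(h,f):\Gm\to Y$ be a morphism, where $h$ has at most $\ell$ terms and $h(t)\in\Sigma$ for infinitely many $t$. Then every ratio of two non-zero homogeneous coordinates of $f$ is a quotient of polynomials with at most $B$ terms.
\end{thm}

\begin{proof}
Say that a sequence $\varphi_j\in\C(t)$ is \emph{sparse} if its members are eventually quotients of Laurent polynomials with a bounded number of terms. Sums, products and quotients of sparse sequences are sparse. Moreover, if $\varphi_j(t^N)$ is sparse then so is $\varphi_j$. Indeed, in an identity $Q(t)\varphi_j(t^N)=P(t)$ we may keep only the exponents in one residue class modulo $N$, chosen so that some term of $Q$ survives.

\begin{claim}
Let $Z$ be a normal variety, and let $(s,u):Z\to\A^q\times\Gm^r$ be projective with fibres of general type. Let $g_j$ be a generic sequence in $Z$ such that each $s\circ g_j$ is constant. Then $\varphi\circ g_j$ is sparse for every $\varphi\in\C(Z)$.
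\end{claim}

We use induction on $r$. If $s$ has fibres of general type, as happens when $r=0$, then $g_j$ is constant for large $j$ by Lemma~\ref{relLV}.

Otherwise take $Z'$, $L$ and $z_1,\dots,z_k$ as in Lemma~\ref{birsplit}. Choose a normal model $Z_1$ of $L$ on which $(s,u_{k+1},\dots,u_r)$ is a projective morphism to $\A^q\times\Gm^{r-k}$. The varieties $Z'$ and $Z_1\times\Gm^k$ are birational over $\A^q\times\Gm^r$, and both are proper over it. Hence $Z_1\to\A^q\times\Gm^{r-k}$ has fibres of general type.

For a fixed $N$, lift the maps $g_j(t^N)$ to $Z'$ and compose them with $Z'\dashrightarrow Z_1$. By properness the compositions extend to morphisms $\Gm\to Z_1$. These form a generic sequence and lie in fibres of $s$. By induction every element of $L$ gives a sparse sequence. So does each $z_i$, since it pulls back to a monomial. As $\C(Z')=L(z)$, the claim follows.

\smallskip
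Suppose now that the theorem fails. Then there is a sequence $(h_j,f_j)$, with $h_j=\sum_i c_{ij}t^{e_{ij}}$, such that one fixed ratio of coordinates of $f_j$ has no sparse subsequence. As in Theorem~\ref{main}, a subsequence of the maps
\[
t\longmapsto\bigl(f_j(t);\ (c_{ij})_i;\ (t^{e_{ij}})_i\bigr)
\]
is generic in the normalization $Z$ of a closed subvariety of $\PP^n\times(\A^m)^\ell\times\Gm^\ell$. A general fibre of $(s,u)$ on $Z$ is finite over a closed subset of a fibre of $Y$ over $\Sigma$. So $(s,u)$ has fibres of general type, and the claim gives a contradiction.
\end{proof}

To obtain part (c) of the Theorem in the introduction, let $Y$ be the universal plane curve of degree $d$. Take for $\Sigma$ the constructible set of forms defining integral curves of geometric genus at least $2$, and for $h$ the vector of coefficients of $P$.

\section{Examples}\label{sec-ex}

\subsection{Polynomials satisfying the criterion}
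Let $d\geq3$ and $F=x^d+y^d+x$. For every $c$ the polynomial $x^d+x-c$ has a simple root, so the fibre $F=c$ is irreducible. It has $d$ points at infinity, hence contains no Laurent curve. Therefore, if $f^d+g^d+f$ has $\ell$ terms, then $f$ and $g$ have boundedly many terms. Their exponents are given by finitely many rational linear forms in the exponents of $f^d+g^d+f$.

The same holds for a general $F$ of degree $d\geq3$. Indeed, reducible curves have codimension $d-1\geq2$ among curves of degree $d$, so all the fibres of $F$ are irreducible.

\subsection{Differences of powers}
The zero fibre of $y^2-x^p$ contains a polynomial curve, and the failure of the bound is easy to see. Let $p\geq3$ be odd, and set
\[
a=\frac{t^e-1}{t-1},\qquad f=a^2,\qquad g=a^p+(t-1)^p.
\]
Then $f$ and $g$ are coprime polynomials and $f$ has $2e-1$ terms, while
\[
g^2-f^p=2(t^e-1)^p+(t-1)^{2p}
\]
has at most $3p+1$ terms.

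For $p\geq5$ the curve $y^2-x^p=g^2-f^p$ has genus at least $2$ over $\C(t)$. So quotients cannot be avoided in Theorem~\ref{mordell}, even for polynomial solutions.

\subsection{A splitting which is not biregular}
Consider the smooth affine surface
\[
X=\{a(u_1-1)=u_2-1\}\subset\A^1\times\Gm^2.
\]
The hypotheses of Lemma~\ref{graded} hold with $K=\C(u_1)$ and $z=u_2$. However, the coefficients of $a=(z-1)/(u_1-1)$ are not regular on $X$. They have a pole along the line $u_1=u_2=1$, which is the polynomial curve produced by the lemma.

This line is the only positive-dimensional fibre of $X\to\Gm^2$. It is enough to make the conclusion of Theorem~\ref{main} fail, as the curves
\[
t\longmapsto(1+t+\dots+t^{e-1},\ t,\ t^e)
\]
show. Hence polynomial curves must be excluded from every fibre, and not only from those over $\Sigma$.

\end{document}
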